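# Smooth plane models of modular curves, without computing equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Anni, Assaf and Lorenzo García on smooth plane models of modular curves. It uses no classification of congruence subgroups and no computation of modular forms, equations or syzygies. It also removes their four possible exceptions in degree 8, and excludes every odd degree $d\ge5$ for curves of Shimura type.

## 1. Introduction

A *modular curve* is the compact Riemann surface $X_\Gamma$ attached to a congruence subgroup $\Gamma\subset\mathrm{PSL}_2(\mathbb Z)$. It is of *Shimura type* if $\Gamma$ is the image of
$$\left\{\begin{pmatrix}a&b\\c&*\end{pmatrix}\in \mathrm{SL}_2(\mathbb Z):\ N\mid c,\quad t\mid b,\quad a\bmod N\in H\right\}$$
for some $t\mid N$ and some subgroup $H\subset(\mathbb Z/N)^\times$.

**Previous work.** Anni, Assaf and Lorenzo García [AAL, Theorem 1.1] proved the following.

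- Only finitely many modular curves have a smooth plane model over $\mathbb Q$, and none has one of degree at least 19.
- No curve of Shimura type has one of degree 5, 6 or 7.
- A curve of Shimura type with one of degree 8 is a twist of one of four curves.

For the first statement they combine the gonality of plane curves, Abramovich's gonality bound [Ab], the Kim–Sarnak eigenvalue bound [KS], and the finiteness of the set of congruence subgroups of given genus. For the others they extract 103 groups from the Cummins–Pauli computer classification. They treat these by machine computation of canonical models, Betti numbers and Atkin–Lehner quotients.

I know of no other proof. Padurariu [Pa] has since treated the quaternionic curves $X_0^D(N)$, and refers to [AAL] for modular curves.

We prove the following stronger statement. Plane models are taken over $\mathbb C$, so it covers all fields of definition and all twists.

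**Theorem.**

**(a)** If $X_\Gamma$ has a smooth plane model of degree $d$, then $d\le18$ and $[\mathrm{PSL}_2(\mathbb Z):\Gamma]\le1728$. In particular, there are only finitely many such $\Gamma$.

**(b)** No curve of Shimura type has a smooth plane model of odd degree $d\ge5$.

**(c)** No curve of Shimura type has a smooth plane model of degree 6 or 8.

**What is new.** Part (a) needs only Selberg's bound $3/16$, in place of the four results listed above. Part (b) needs no enumeration: in odd degree the Fricke involution has a distinguished fixed point, which forces a class number to be 1.

For (c), rationality of the diamond operators makes the curve a cyclic cover of $X_0(N)$ of degree at most 6, with prescribed ramification. A short check by hand remains. Its numerical input is the classical genus table of $X_0(N)$ and a few class numbers.

**Borrowed ideas.** Section 2 is the argument of Bourguignon, Li and Yau [BLY], used in the way Abramovich used the Li–Yau inequality. The facts about plane curves in Section 3 are standard; see [HKKO] for fixed points and [BBL] for descent. Fixed points of involutions are also counted in [AAL]. The point count at level 91 follows Ogg [Ogg].

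## 2. Proof of (a)

Let $\mu$ be the index of $\Gamma$. The hyperbolic measure $dA$ on $X=X_\Gamma$ has total mass $A=\pi\mu/3$. Selberg's theorem [Se] gives
$$\int|\nabla u|^2\,dA\ \ge\ \frac3{16}\int|u|^2\,dA \tag{1}$$
for every smooth function $u$ on $X$ of mean zero.

Suppose that $X\subset\mathbb P^2$ is smooth of degree $d$. A line is isomorphic to a conic, so we may assume $d\ge2$. Represent each point of $X$ by a unit vector $x\in\mathbb C^3$, and put $P=xx^*$. This is a smooth matrix-valued function on $X$.

*We may choose coordinates in which $P$ has mean $I/3$.* For $M\in\mathrm{SL}_3(\mathbb C)$, let $\Phi(M)$ be the mean of $\log|Mx|$. Each line meets $X$ in a set of measure zero. By compactness there is therefore an $\eta>0$ such that every linear form $\ell$ of norm 1 satisfies $|\ell(x)|\ge\eta$ on three quarters of the area.

Thus $|Mx|\ge\eta\|M\|$ on three quarters of the area, where $\|M\|$ is the operator norm. Also $|Mx|\ge\|M\|^{-2}$ everywhere. Hence
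$$\Phi(M)\ge\tfrac34\log\eta+\tfrac14\log\|M\|,$$
so $\Phi$ attains a minimum. Change coordinates by a minimizing matrix. Differentiating along $e^{sB}$ shows that $\operatorname{tr}(BP)$ has mean zero for every traceless Hermitian $B$. So the mean of $P$ is scalar, and it has trace 1.

Now apply (1) to the nine entries of $P-I/3$ and add. Their squared absolute values sum to $2/3$. If $v(z)$ is a local holomorphic lift of the embedding to $\mathbb C^3\setminus\{0\}$, with $z=s+it$, then
$$\sum_{j,k}|\nabla P_{jk}|^2\,dA=4\,\frac{|v|^2|v'|^2-|v^*v'|^2}{|v|^4}\,ds\,dt .$$
This is the Fubini–Study form, normalized so that a line has area $4\pi$. Its integral over $X$ is $4\pi d$. We obtain $4\pi d\ge\frac3{16}\cdot\frac23A$, that is, $\mu\le96d$.

The genus formulas for plane curves and for modular curves now give
$$6d(d-3)=12(g-1)<\mu\le96d.$$
The middle inequality is strict because $X$ has a cusp. So $d\le18$ and $\mu\le1728$. A finitely generated group has only finitely many subgroups of bounded index. ∎

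## 3. Plane curves

In this section $X\subset\mathbb P^2$ is a smooth complex curve of degree $d\ge5$. We write $C_n$ for a cyclic group of order $n$. Recall that the stabilizer of a point in $\operatorname{Aut}X$ acts faithfully on the tangent space, and so is cyclic.

**Lemma 1.**

1. The plane embedding is unique up to $\mathrm{PGL}_3(\mathbb C)$, so every automorphism of $X$ is linear. A model of $X$ over $\mathbb Q$ with a rational point embeds in $\mathbb P^2_{\mathbb Q}$.
2. If $d=6$, then $X$ is not a triple cover of a curve of genus 1.

*Proof.* A set of at most $2k+1$ points in the plane imposes independent conditions on curves of degree $k$, unless $k+2$ of the points are collinear [EGH, Proposition 1]. Curves of degree $d-3$ cut out the canonical series of $X$. So Riemann–Roch gives:

> If $D$ is a sum of at most $2d-5$ distinct points of $X$ and $h^0(D)\ge2$, then $d-1$ of these points are collinear.

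(1) Take a general line section of a second plane embedding. Any $d-1$ of its $d$ points move in a pencil, so they are collinear in the first embedding. Hence all $d$ are collinear, and both embeddings are given by the same complete linear system.

The class of this system is therefore Galois invariant. On a curve with a rational point, an invariant class comes from a line bundle over $\mathbb Q$.

(2) Let $F,F'$ be distinct unramified fibres of such a cover. Then $h^0(F+F')\ge2$, so five of these six points are collinear. Thus every $F'$ meets a line joining two points of $F$. For fixed $F$, these lines contain only finitely many points of $X$, a contradiction. ∎

**Lemma 2.**

1. A nontrivial automorphism of $X$ has at most 3 fixed points, or else $d$ or $d+1$.
2. An involution has exactly $2\lceil d/2\rceil$ fixed points on $X$. It has a unique isolated fixed point in $\mathbb P^2$, its *centre*, which lies on $X$ if $d$ is odd.
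3. $\operatorname{Aut}X$ does not contain $C_2^3$.
4. If $X\subset\mathbb P^2_{\mathbb Q}$, the group of automorphisms defined over $\mathbb Q$ is conjugate to a subgroup of $\mathrm{SO}(3)$. Its elements have order 1, 2, 3, 4 or 6.

*Proof.* (1) An automorphism has finite order, so is diagonalizable. If it has three distinct eigenvalues, it fixes three points of $\mathbb P^2$. Otherwise its fixed locus is a line and one further point. The line is transverse to $X$, since the action on the tangent space of $X$ at a fixed point is nontrivial. So it meets $X$ in $d$ points.

(2) An involution is of the second kind. By Riemann–Hurwitz, it has an even number of fixed points on $X$.

(3) An involution in $\mathrm{PGL}_3(\mathbb C)$ has a unique lift of order 2 in $\mathrm{SL}_3(\mathbb C)$. By uniqueness, commuting involutions have commuting lifts, and these can be diagonalized simultaneously. There are only four diagonal sign matrices of determinant 1.

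(4) The group is a finite subgroup of $\mathrm{PGL}_3(\mathbb R)\cong\mathrm{SL}_3(\mathbb R)$, so it preserves an inner product. If a rational matrix $M$ represents a rotation through $\theta$, then
$$(1+2\cos\theta)^3=(\operatorname{tr}M)^3/\det M\in\mathbb Q .$$
All Galois conjugates of $1+2\cos\theta$ are real and have the same cube. So $\cos\theta\in\mathbb Q$, which gives the stated orders. ∎

## 4. The Fricke involution and the proof of (b)

The substitution $z\mapsto tz$ turns a group of Shimura type into one of level $Nt$ with parameter $t=1$. We may therefore assume $t=1$ and $-1\in H$. The curve is then $X=X_H(N)$, which classifies elliptic curves $E$ together with the $H$-orbit of a point of order $N$.

We use the following standard facts [DR, DS]. The curve $X$ is defined over $\mathbb Q$ and has a rational cusp. The map $\pi:X\to X_0(N)$ is Galois with group
$$\Delta=(\mathbb Z/N)^\times/H,\qquad n:=|\Delta| .$$
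Both $\pi$ and the elements of $\Delta$ are defined over $\mathbb Q$.

The involution $w:z\mapsto-1/(Nz)$ of $X$ satisfies $w\delta w=\delta^{-1}$ for $\delta\in\Delta$. It lifts the Fricke involution $w_N$ of $X_0(N)$, which is defined over $\mathbb Q$. Thus $G=\Delta\cup\Delta w$ is a group. The coset $\Delta w$ is the set of all lifts of $w_N$, and it consists of involutions.

Let $\nu(N)$ be the number of fixed points of $w_N$, and let $h$ denote the class number. For $N>4$, each fixed point has complex multiplication by the order of discriminant $-4N$ or, when $N\equiv3\pmod4$, possibly $-N$. Moreover
$$\nu(N)=\begin{cases}h(-4N)+h(-N)&\text{if }N\equiv3\pmod 4,\\ h(-4N)&\text{otherwise.}\end{cases}\tag{2}$$
In the first case $h(-4N)$ equals $h(-N)$ or $3h(-N)$. See [Ogg] or [IJK, §2].

From now on, suppose that $X$ has a smooth plane model of degree $d\ge5$. Then $N>4$, and by Lemma 1 we may take the embedding to be defined over $\mathbb Q$.

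**Lemma 3.** A point of $X$ fixed by $s\in\Delta w$ has stabilizer $\{1,s\}$ in $G$. Consequently $\nu(N)=2\lceil d/2\rceil$.

*Proof.* The stabilizer is cyclic and is not contained in $\Delta$. So a generator lies in $\Delta w$, and has order 2.

A point lies over a fixed point of $w_N$ exactly when some $s\in\Delta w$ fixes it. By the first assertion, $s$ is then unique and $\pi$ is unramified at the point. Counting these points by Lemma 2(2) gives $n\,\nu(N)=n\cdot2\lceil d/2\rceil$. ∎

**Proof of (b).** Let $d$ be odd. The centre of $w$ lies on $X$ and is fixed by the centralizer of $w$ in $G$. By Lemma 3 this centralizer has order 2. So all $n$ elements of $\Delta w$ are conjugate under $\Delta$, and their centres form a single fibre of $\pi$.

The Galois group of $\mathbb Q$ permutes the lifts of $w_N$, and hence their centres. This fibre therefore lies over a *rational* fixed point of $w_N$.

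The degree of a CM $j$-invariant is the class number of its order. So one of the class numbers in (2) equals 1, and $\nu(N)\le4$. But Lemma 3 gives $\nu(N)=d+1\ge6$. ∎

## 5. Proof of (c)

Now let $d\in\{6,8\}$. By Lemma 3, $\nu(N)=d$. Counting reduced binary quadratic forms in (2) gives
$$\nu(28)=\nu(37)=2,\quad\nu(97)=4,\quad\nu(127)=10,\quad\nu(251)=28,\quad\nu(257)=16. \tag{3}$$
So these six levels do not occur.

### 5.1. The possible covers

By Lemma 2(4), $\Delta$ is a finite abelian group of rotations, so it is cyclic or $C_2^2$. The latter would give $G\cong C_2^3$. Hence $\Delta$ is cyclic and $n\in\{1,2,3,4,6\}$.

If $n\ge3$, the elements of $\Delta$ of order greater than 2 all have the same three fixed points in $\mathbb P^2$. Suppose that $f$ of these lie on $X$. The involution $w$ permutes these $f$ points, and fixes none of them by Lemma 3. So $f\in\{0,2\}$.

Let $g_0$ be the genus of $X_0(N)$. Riemann–Hurwitz reads
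$$d(d-3)-2n(g_0-1)=0,\ \ d,\ \ 2f,\ \ d+2f,\ \ d+4f\qquad(n=1,2,3,4,6).$$
Since $g_0$ is an integer, this determines $g_0$ and the ramification of $\pi$.

| $(d,n)$ | Indices at the branch points | $g_0$ | All $N$ with this $g_0$ |
|---|---|---|---|
| (6,1) | none | 10 | 86, 92, 108, 127 |
| (8,1) | none | 21 | 138, 154, 165, 178, 184, 192, 201, 207, 215, 245, 247, 251, 256, 257 |
| (6,2) | 2 (six times) | 4 | 38, 44, 47, 53, 54, 61, 81 |
| (8,2) | 2 (eight times) | 9 | 66, 70, 82, 87, 88, 93, 95, 96, 99, 107, 113, 128 |
| (6,3) | none | 4 | as for (6,2) |
| (8,3) | 3, 3 | 7 | 60, 62, 68, 69, 77, 80, 83, 85, 89, 91, 97, 98, 100 |
| (6,4) | 4, 4, 2, 2 | 2 | 22, 23, 26, 28, 29, 31, 37, 50 |
| (8,4) | 2, 2, 2, 2 | 5 | 42, 46, 51, 52, 55, 56, 57, 59, 63, 65, 67, 72, 73, 75 |
| (6,6) | 2, 2 | 2 | as for (6,4) |
| (8,6) | 6, 6, 2, 2 | 3 | 30, 33, 34, 35, 39, 40, 41, 43, 45, 48, 64 |

The last column is the classical genus table of $X_0(N)$ (OEIS A001617). It comes from the formula [DS, Chapter 3]
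$$12(g_0-1)=\psi-3e_2-4e_3-6c,\qquad\psi=N\prod_{p\mid N}(1+1/p),$$
where $e_2,e_3,c$ count the elliptic points and cusps described below.

Only $N<400$ need be consulted. Indeed, $e_2,e_3\le c\le\psi/\sqrt N$, as one checks on prime powers. So $g_0\le21$ gives $N-13\sqrt N\le240$, and $N<600$. In that range $e_2,e_3\le4$, which gives $N-6\sqrt N\le268$, and $N<400$.

The inertia group of $\pi$ at a point is the image in $\Delta$ of the corresponding stabilizer in $\Gamma_0(N)$. So only the following points of $X_0(N)$ can be branch points [DS, §§3.7–3.8].

- **Elliptic points of order 2.** These correspond to the roots $a$ of $a^2+1\equiv0\pmod N$. The inertia group is generated by $a$.
- **Elliptic points of order 3.** These correspond to the roots $a$ of $a^2+a+1\equiv0\pmod N$. The inertia group is again generated by $a$.
- **Cusps.** For each $r\mid N$ there are $\varphi(m)$ cusps of denominator $r$, where $m=\gcd(r,N/r)$. The inertia group is generated by $1+N/m$. Its order divides $m$, and $m^2\mid N$.

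In particular, the number of branch points of even index is at most $e_2\le4$ if $4\nmid N$. For an odd prime $p$, it is at most 2 if $N=4p$, and at most 4 if $N=8p$.

### 5.2. The case of even $n$

**Rows (6,4) and (8,6).** A branch point of index 4 requires $16\mid N$, and one of index 6 requires $36\mid N$. No level in the respective row qualifies.

**Rows (6,2) and (8,2).** The number of branch points leaves only $N=96$ and $N=128$. At these levels every $1+N/m$ is a square modulo $N$. So the double cover $\pi$ is unramified, a contradiction.

**Row (8,4).** The number of branch points leaves $N=56,65,72$. The unit groups modulo 56 and 72 have exponent 6, so they have no quotient $C_4$.

For $N=65$, all four elliptic points must be branch points. So the roots 8 and 18 of $a^2+1$ both map to the involution of $\Delta$, and $14\equiv8\cdot18$ lies in $H$. But $(\mathbb Z/65)^\times/\langle-1,14\rangle\cong C_2\times C_6$ has no quotient $C_4$ either.

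**Row (6,6).** We need $12\mid\varphi(N)$. By (3), this leaves $X=X_1(26)$. This curve classifies triples $(E,P,C)$, with $P$ a point of order 13 and $C$ a subgroup of order 2. The automorphism
$$(E,P,C)\longmapsto(E/C,\ P+C,\ E[2]/C)$$
is defined over $\mathbb Q$. Its square is $(E,P,C)\mapsto(E,2P,C)$, which has order 6. So it has order 12, contrary to Lemma 2(4).

### 5.3. The case $n=3$

**Row (6,3).** We need $3\mid\varphi(N)$, so $N\in\{38,54,61,81\}$. The unit groups are cyclic, so $H$ is the subgroup of cubes. Modulo 61 an element of order 3 is not a cube, so $\pi$ would be ramified.

For $N=38,54,81$, put $M=19,27,27$ respectively. Then $X$ is a triple cover of the curve $Y$ of level $M$ defined by the cubes. In the cyclic group $(\mathbb Z/M)^\times$ of order 18, elements of order 3 are cubes. So $Y\to X_0(M)$ is unramified. Since $X_0(M)$ has genus 1, so does $Y$. This contradicts Lemma 1(2).

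**Row (8,3).** Ramification requires $e_3>0$ or $9\mid N$. By (3), this leaves $N=91$. Its four elliptic points correspond to $a=9^{\pm1},16^{\pm1}$. Only two are branch points, so $H$ contains 9 or 16.

Conjugation by the Atkin–Lehner matrix $w_{13}$ inverts $a$ modulo 13 and preserves it modulo 7. It therefore exchanges 9 and 16. Replacing $X$ by a curve isomorphic to it over $\mathbb C$, we may assume $16\in H$. Since $H$ has index 3, it follows that $2\in H$.

The curve $X$ has good reduction at 2. By Lemma 1(1), projection from a rational cusp gives a function of degree 7 over $\mathbb Q$. By semicontinuity of $h^0$, the reduction has a nonconstant function of degree at most 7 over $\mathbb F_2$. Hence
$$\#X(\mathbb F_4)\le7\cdot\#\mathbb P^1(\mathbb F_4)=35 .$$

We exhibit 38 points. The six cusps above $0$ and $\infty$ are defined over $\mathbb Q(\zeta_{91})^H$, in which 2 splits. Cusps remain distinct modulo 2 [DR], so this gives six points.

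Next take the supersingular curve $E:y^2+y=x^3$. Its Frobenius over $\mathbb F_4$ is multiplication by $-2$, and $-2\in H$. So every point $(E,HP)$ of the reduction is $\mathbb F_4$-rational. These points are the orbits of $\operatorname{Aut}(E)/\{\pm1\}\cong A_4$ on the $3\psi(91)=336$ classes $HP$.

Each of the eight automorphisms of order 3 has characteristic polynomial $T^2+T+1$ on $E[91]$. It acts as 16 on one cyclic subgroup of order 91, and as $16^{-1}$ on another. So it fixes at least six classes $HP$. By Burnside's lemma, there are at least $(336+8\cdot6)/12=32$ orbits. Thus $\#X(\mathbb F_4)\ge38$, a contradiction.

### 5.4. The case $n=1$

Here $X=X_0(N)$, and every involution must have $d$ fixed points. We use the classical fixed point formula for Atkin–Lehner involutions ([FH]; see also [IJK, §2]). Let $N=Qp^k$, with $p$ an odd prime not dividing $Q$. Then the number of fixed points of $w_Q$ is
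$$\Bigl(1+\bigl(\tfrac{-Q}p\bigr)\Bigr)\nu(Q)\quad(Q=3\text{ or }Q>4),\qquad\quad 2+\bigl(\tfrac{-1}p\bigr)+\bigl(\tfrac{-2}p\bigr)\quad(Q=2).$$

The levels 127, 251 and 257 were excluded by (3). The others are as follows.

- **$N=86,178,184,201,207,215,245,247$.** Take $Q=2,2,8,3,9,5,5,13$ respectively. Each $X_0(Q)$ has genus 0, so $\nu(Q)=2$. Thus $w_Q$ has at most four fixed points.
- **$N=192$.** The involution $w_{64}$ has no fixed points.
- **$N=138,154,165$.** The Atkin–Lehner group is $C_2^3$, contrary to Lemma 2(3).
- **$N=92$.** The curve is a double cover of $X_0(46)$, which has genus 5. The covering involution has two fixed points.
- **$N=108$.** The curve is a triple cover of $X_0(36)$, which has genus 1, contrary to Lemma 1(2).
- **$N=256$.** The translation $\sigma:z\mapsto z+\frac18$ normalizes $\Gamma_0(256)$ and has order 8 on $X$. The map $z\mapsto8z$ identifies the quotient with $X_0(32)$, which has genus 1. If $\sigma^j$ has $F_j$ fixed points, Riemann–Hurwitz gives $40=F_4+2F_2+4F_1$. Here $F_1\le F_2\le F_4=8$, so Lemma 2(1) gives $F_1,F_2\in\{0,1,2,3,8\}$. No such values satisfy $F_2+2F_1=16$.

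This exhausts the table and proves (c). ∎

**Remark.** Replacing $3/16$ in (1) by the Kim–Sarnak constant $975/4096$ [KS] improves (a) to $d\le15$. For curves of Shimura type, the only degrees $d\ge5$ not excluded here are then 10, 12 and 14.
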